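\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\D}{\Delta}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mods}{\mbox{-mod}}
\DeclareMathOperator{\Hom}{Hom}
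\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cone}{cone}

\title{An Elementary Construction of Face Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara and Tingley showed that the cuspidal category of a face of a root system contains a projective object whose endomorphism algebra is a KLR algebra for that face. The resulting functor is fully faithful, respects crystal operators, and is an equivalence for faces of finite type. We give a short proof of this theorem from the basic theory of KLR algebras and the cuspidal decomposition of simple modules. It uses no standard module theory, geometry or structure theory of face crystals, and it works in every symmetrizable type over every field.
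\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a Khovanov-Lauda-Rouquier (KLR) algebra with root system $\Phi$. A face $F$ of $\Phi$ determines a category $\cC$ of cuspidal $R$-modules, and a root system $\Phi_F$ with simple roots $\D_F\subset F$. Each $\beta\in\D_F$ has a root module $\D(\beta)\in\cC$. Let $P$ be the direct sum of all induction products of these modules. The main result of McNamara and Tingley \cite[Theorems 3.23 and 4.3, Lemmas 4.4 and 4.5, Corollary 4.15]{MT} is that $P$ relates $\cC$ to a KLR algebra of type $\Phi_F$. We prove it in the following form.

\begin{theorem}\label{main}
Let $R$ be a KLR algebra of any symmetrizable type, over any field, and let $F$ be a face.
\begin{enumerate}
\item $P$ is projective in $\cC$, and $R_F=\End(P)^{\rm op}$ is a KLR algebra for $\Phi_F$.
\item The face functor $\cF=P\otimes_{R_F}-$ is fully faithful and commutes with induction.
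\item If $F$ contains no imaginary root, then $P$ is a projective generator and $\cF\colon R_F\mods\to\cC$ is an equivalence. This applies whenever $\Phi$ is of finite or affine type and $\Phi_F$ is non-empty of finite type.
\item The map $X\mapsto\hd\cF(X)$ is an injection on self-dual simple modules which intertwines the crystal operators.
\end{enumerate}
\end{theorem}

In \cite{MT} each $\beta\in\D_F$ is required to be supported on a subdiagram which is either of finite type, or of symmetric affine type with geometric parameters in characteristic zero. The reason is that the isomorphism $\End(\D(\beta))\cong k[x]$ is imported from the homological theory of standard modules in \cite{BKM,McN}. The defining relations are then checked, the braid relation case by case, and this shows that $\End(P)$ is a possibly degenerate ``pseudo-KLR'' algebra. Degeneracy is excluded by counting simple modules using the face crystals of \cite{TW}, with a separate argument for faces of type $\widehat{\mathfrak{sl}}_2$. Face crystals are used again for (3), and standard modules for (4).

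We keep the object $P$ and the generators of its endomorphism algebra from \cite{MT}, and replace these inputs by two direct arguments. First, commuting an endomorphism of $\D(\beta)$ past the crossing on $\D(\beta)\circ\D(\beta)$ defines a twisted derivation, and the Leibniz rule forces $\End(\D(\beta))$ to be $k[x]$ (Theorem \ref{dot}). Second, a strand whose dot is invertible passes freely through a strand whose dot is nilpotent, and this excludes degeneracy (Lemma \ref{nonzero}). One computation covers all cases of the braid relation. Part (3) then follows by comparing two partition functions, and (4) from the exactness of $\Hom(P,-)$. No result of \cite{MT} is used. We do not revisit the further results of that paper on standard modules, nested faces and zigzag algebras.

Several other works are closely related. Kashiwara and Park \cite{KP} build functors of this kind from R-matrices, taking affinizations of real simple modules as input. Lemma \ref{invertible} below amounts to the non-vanishing condition in their definition of an affinization. Murata \cite{Mu1} has extended the theory of standard modules, including polynomiality of their endomorphism algebras for real roots, to arbitrary types and fields. His proof uses determinantial modules, R-matrices and the categorification of highest weight modules. Cuspidal categories can also be compared using the reflection functors of \cite{KKOP,Mu2}. None of this machinery is needed here. We do borrow the crossing on $\D(\beta)\circ\D(\beta)$ from \cite[\S3]{BKM}, a multiplicity one argument from Kleshchev \cite{Kl}, and the intertwiners of \cite{KKK}. Separating strands by the eigenvalues of their dots is a familiar device, see for instance \cite{We}. We have not found the derivation argument of Theorem \ref{dot} elsewhere.

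\section{Preliminaries}

\subsection{Root systems and faces}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable Cartan matrix, with symmetric form $i\cdot j=d_ia_{ij}$ on $\Z I$. Let $\Phi\subset\Z I$ be its root system and $m_\alpha$ the multiplicity of a root $\alpha$. We write $\cone(X)$ for the set of non-negative real combinations of $X$. The following restates \cite[Definition 2.1]{MT}.

\begin{definition}
A face is a partition $\Phi^+=F^+\sqcup F\sqcup F^-$ such that, for $y^\pm\in\cone(F^\pm)$, the difference $y^+-y^-$ lies in $\R F$ only if $y^+=y^-=0$.
\end{definition}

Fix a face. The roots in $\R F$ are then exactly those in $\pm F$. If $U\subset\Phi^+$ is finite, the convex hull of $(U\cap F^+)\cup-(U\cap F^-)$ misses $\R F$. So there is a linear functional $c$ which is zero on $F$, positive on $U\cap F^+$ and negative on $U\cap F^-$ (compare \cite[Lemma 1.10]{TW}).

Each argument below involves only weights of height at most some $N$. We always use a functional $c$ for which $U$ contains all positive roots of height at most $N$. We also take $U$ so large that any $\lambda\in\N I\cap\cone(F\cup F^\pm)$ of height at most $N$ lies in $\cone(U\cap(F\cup F^\pm))$.

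Let $\D_F$ consist of the real roots in $F$ that are not sums of two or more elements of $F$.

\begin{lemma}\label{roots}
Let $\beta\in\D_F$.
\begin{enumerate}
\item The reflection $s_\beta$ preserves $F\setminus\{\beta\}$, and $\beta\cdot\gamma\le0$ for $\gamma\in\D_F\setminus\{\beta\}$.
\item The only expression for $m\beta$ as a sum of elements of $F$ is $\beta+\cdots+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in F\setminus\{\beta\}$. The roots in $\alpha+\Z\beta$ form an unbroken string containing $s_\beta\alpha$ \cite[Proposition 5.1]{Kac}, and they lie in $\pm F$. If one were negative, there would be consecutive terms $\eta-\beta\in-F$ and $\eta\in F$. Then $\beta=\eta+(\beta-\eta)$, contrary to $\beta\in\D_F$. So the string lies in $F$. If $\beta\cdot\alpha>0$ it contains $\alpha-\beta$, so $\alpha\notin\D_F$. This proves (1).

Given any other expression for $m\beta$, cancel the terms equal to $\beta$ and apply $s_\beta$. By (1), this writes a negative multiple of $\beta$ as a sum of positive roots, which is impossible.
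\end{proof}

Thus $(2\beta\cdot\gamma/\beta\cdot\beta)_{\beta,\gamma\in\D_F}$ is a symmetrizable Cartan matrix. Let $\Phi_F$ be its root system, inside the free abelian group $\Z\D_F$, and let $\pi\colon\Z\D_F\to\Z I$ be the natural map. We allow $\D_F$ to be infinite, since only finitely many of its elements occur in any one weight.

\begin{lemma}\label{realroots}
Suppose that $F$ has no imaginary root, or that $\Phi$ is affine. Then every real root in $F$ lies in $\pi(\Phi_F^+)$. In particular, if $\Phi$ is affine and $\Phi_F$ is non-empty of finite type, then $F$ has no imaginary root.
\end{lemma}

\begin{proof}
A real root $\alpha\in F$ is a sum of elements of $\D_F$ and of imaginary roots in $F$, and the latter are orthogonal to $\alpha$. As $\alpha\cdot\alpha>0$, some $\beta\in\D_F$ has $\alpha\cdot\beta>0$. Either $\alpha=\beta$, or $s_\beta\alpha$ is a real root in $F$ of smaller height. Since $\pi$ commutes with $s_\beta$, the first claim follows by induction. In affine type, a face containing both a real and an imaginary root contains infinitely many real roots, which gives the second.
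\end{proof}

\subsection{KLR algebras}\label{ss:klr}

Fix a field $k$ and polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ over $k$, with $Q_{ii}=0$. For $i\ne j$ we require that $Q_{ij}$ be homogeneous of degree $-2\,i\cdot j$, where $\deg u=i\cdot i$ and $\deg v=j\cdot j$, and that
\begin{equation}\label{nondeg}
Q_{ij}(1,0)\neq0 .
\end{equation}
Let $\nu\in\N I$ have height $m$, and let $\Seq(\nu)$ be the set of words in $I$ with sum $\nu$. The KLR algebra $R(\nu)$ of \cite{KL1,KL2,Ro} is generated by orthogonal idempotents $e_\ii$ $(\ii\in\Seq(\nu))$ with sum $1$, dots $y_1,\dots,y_m$ and crossings $\psi_1,\dots,\psi_{m-1}$. The dots commute with each other and with the idempotents, and
\begin{align*}
\psi_ae_\ii&=e_{s_a\ii}\psi_a,\qquad \psi_a\psi_b=\psi_b\psi_a\quad(|a-b|>1),\\
\psi_a^2e_\ii&=Q_{i_ai_{a+1}}(y_a,y_{a+1})e_\ii,\\
(\psi_ay_b-y_{s_a(b)}\psi_a)e_\ii&=\delta_{i_a,i_{a+1}}(\delta_{b,a+1}-\delta_{b,a})e_\ii,\\
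(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)e_\ii
&=\delta_{i_a,i_{a+2}}\overline Q_{i_ai_{a+1}}(y_a,y_{a+1},y_{a+2})e_\ii,
\end{align*}
where $\overline Q(u,v,w)=(Q(u,v)-Q(w,v))/(u-w)$. The grading is given by $\deg y_ae_\ii=i_a\cdot i_a$ and $\deg\psi_ae_\ii=-i_a\cdot i_{a+1}$.

Unless we say otherwise, modules are graded and finitely generated, $\Hom$ includes maps of all degrees, and simple modules are counted up to grading shift. We call $\ii$ a word of $M$ if $e_\ii M\ne0$. The functor $\Res_{\nu_1,\dots,\nu_n}$ cuts a module down to the words that are concatenations of words of weights $\nu_1,\dots,\nu_n$. Its left adjoint is exact, and sends $M_1\otimes\cdots\otimes M_n$ to the induction product $M_1\circ\cdots\circ M_n$. The anti-automorphism fixing the generators gives a duality on finite dimensional modules, which commutes with restriction.

We use the following foundational facts, from \cite[\S\S2--3]{KL1} and \cite{KL2,Ro}.

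\begin{enumerate}[label=(K\arabic*)]
\item\label{Kbasis} Choose a reduced expression for each $\sigma\in S_m$ to define $\psi_\sigma$. The elements $\psi_\sigma y_1^{p_1}\cdots y_m^{p_m}e_\ii$ form a basis of $R(\nu)$. The center of $R(\nu)$ consists of the $S_m$-invariants in $\bigoplus_\ii k[y_1,\dots,y_m]e_\ii$, and $R(\nu)$ is finitely generated over it. In particular modules are bounded below, with finite dimensional graded pieces.

\item\label{Kshuffle} There is a decomposition
\[
M_1\circ\cdots\circ M_n=\bigoplus_\sigma\psi_\sigma(M_1\otimes\cdots\otimes M_n)
\]
into copies of $M_1\otimes\cdots\otimes M_n$, where $\sigma$ runs over the shuffles of the $n$ blocks of strands. A product of generators with fewer than $l$ crossings sends $M_1\otimes\cdots\otimes M_n$ into the sum of the terms with $\ell(\sigma)<l$.

\item\label{Kmackey} (Mackey filtration.) $\Res_{\lambda,\mu}(M_1\circ\cdots\circ M_n)$ has a filtration indexed by the decompositions $\wt M_r=\lambda_r+\mu_r$ with $\sum\lambda_r=\lambda$. Up to shift, each layer is obtained by inducing $\bigotimes_r\Res_{\lambda_r,\mu_r}M_r$ from $\bigotimes_rR(\lambda_r)\otimes\bigotimes_rR(\mu_r)$ to $R(\lambda)\otimes R(\mu)$.

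\item\label{Kcount} Simple modules are finite dimensional and absolutely simple, and each has a unique self-dual shift. The number of simple $R(\nu)$-modules is the coefficient of $t^\nu$ in $\prod_{\alpha\in\Phi^+}(1-t^\alpha)^{-m_\alpha}$.

\item\label{Kcrystal} Let $L(i)=k[y_1]/(y_1)$ be the simple $R(i)$-module. Each $L(i)^{\circ p}$ is simple. If $L$ is a simple $R(\nu)$-module, then $L\circ L(i)$ has simple head. If $p$ is maximal with $\Res_{\nu-pi,pi}L\ne0$, then this restriction is $L'\otimes L(i)^{\circ p}$ with $L'$ simple.
\end{enumerate}

Define the intertwiner $\varphi_a$ by $\varphi_ae_\ii=(\psi_ay_a-y_a\psi_a)e_\ii$ if $i_a=i_{a+1}$, and $\varphi_ae_\ii=\psi_ae_\ii$ otherwise \cite[\S1]{KKK}. The defining relations give
\begin{equation}\label{phi}
\varphi_ay_b=y_{s_a(b)}\varphi_a,\qquad
\varphi_a^2e_\ii=\bigl(Q_{i_ai_{a+1}}(y_a,y_{a+1})+\delta_{i_a,i_{a+1}}\bigr)e_\ii .
\end{equation}

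\subsection{Cuspidal modules}

A module $M$ is cuspidal if $\Res_{\lambda,\mu}M\ne0$ implies $\lambda\in\cone(F^-\cup F)$ and $\mu\in\cone(F^+\cup F)$. These modules form the category $\cC$.

The slope of a non-zero $\nu\in\N I$, or of a word of weight $\nu$, is $c(\nu)/\hgt(\nu)$. A simple $R(\nu)$-module is semi-cuspidal if no prefix of any of its words has slope greater than that of $\nu$. Our only further input is the cuspidal decomposition.

\begin{theorem}[{\cite[Theorem 2.4 and Corollary 2.12]{TW}}]\label{decomp}
\mbox{}
\begin{enumerate}
\item The map $(L_1,\dots,L_h)\mapsto\hd(L_1\circ\cdots\circ L_h)$ is a bijection from sequences of semi-cuspidal simple modules of strictly decreasing slope to simple modules.
\item The number of semi-cuspidal simple $R(\nu)$-modules is the coefficient of $t^\nu$ in $\prod_\alpha(1-t^\alpha)^{-m_\alpha}$, where $\alpha$ runs over the positive roots with the same slope as $\nu$.
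\end{enumerate}
\end{theorem}

Here (2) follows from (1) by induction on height, after grouping the factors in \ref{Kcount} by slope.

\begin{corollary}\label{cusp}
A module is cuspidal if and only if $c$ is zero on each of its words and non-positive on all their prefixes. The number of simple cuspidal $R(\nu)$-modules is the coefficient of $t^\nu$ in $\prod_{\alpha\in F}(1-t^\alpha)^{-m_\alpha}$.
\end{corollary}

\begin{proof}
The condition is necessary by the choice of $c$. Suppose $M$ satisfies it, and let $L'\otimes L''$ be a simple subquotient of $\Res_{\lambda,\mu}M$. Write $L'=\hd(L_1\circ\cdots\circ L_h)$ as in Theorem \ref{decomp}. By adjunction, some word of $M$ has a prefix of weight $\wt L_1$, so every $L_r$ has slope at most $0$. By Theorem \ref{decomp}(2), $\lambda$ is a sum of roots in $F^-\cup F$. In the same way, the last factor of $L''$ shows that $\mu$ is a sum of roots in $F^+\cup F$. The count is the slope zero case of Theorem \ref{decomp}(2).
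\end{proof}

Let $S(\nu)$ be the quotient of $R(\nu)$ by the idempotents of all words violating this condition. Its modules are the cuspidal $R(\nu)$-modules. For $\beta\in\D_F$, Lemma \ref{roots} and Corollary \ref{cusp} show that each $S(m\beta)$ has exactly one simple module.

\begin{definition}
For $\beta\in\D_F$, let $L(\beta)$ be the self-dual simple $S(\beta)$-module. The root module $\D(\beta)$ is its projective cover over $S(\beta)$.
\end{definition}

\subsection{Crystal structures}\label{ss:crystal}

For a self-dual simple module $L$ over a KLR algebra, $f_iL$ is the self-dual shift of $\hd(L\circ L(i))$. These operators realize the crystal $B(\infty)$ \cite{LV}. Let $\underline{\cB}_F$ be the set of self-dual simple objects of $\cC$. For $M\in\underline{\cB}_F$ and $\beta\in\D_F$, let $f_\beta M$ be the self-dual shift of $\hd(M\circ L(\beta))$, whenever this head is simple. In finite and affine type these are the face crystal operators of \cite{TW}. In both settings the opposite crystal operators are the partial inverses of these. We need only the definitions.

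\section{The face cuspidal category}

In this section we prove Theorem \ref{main}(1). The arguments of \S\ref{ss:P} and the basis in Proposition \ref{basis} follow the lines of \cite[\S3]{MT}. We arrange them so that nothing needs to be known in advance about $\End(\D(\beta))$.

\subsection{Properties}

\begin{lemma}\label{closed}
\mbox{}
\begin{enumerate}
\item $\cC$ is closed under $\circ$.
\item If $M\in\cC$ and $c(\nu_r)=0$ for all $r$, then $\Res_{\nu_1,\dots,\nu_n}M$ is a module over $S(\nu_1)\otimes\cdots\otimes S(\nu_n)$.
\item For $\beta\in\D_F$, $c$ is negative on every non-empty proper prefix of a word of $\D(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from Corollary \ref{cusp}: a prefix of a shuffle is a shuffle of prefixes, and deleting an initial segment on which $c$ vanishes does not change $c$. For (3), suppose a prefix has weight $\lambda$ with $c(\lambda)=0$. By (2), $S(\lambda)$ and $S(\beta-\lambda)$ are non-zero. So $\lambda$ and $\beta-\lambda$ are sums of elements of $F$ by Corollary \ref{cusp}, and one of them is zero.
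\end{proof}

\begin{remark}
In \cite{MT} the projective cover defining $\D(\beta)$ is taken among modules cuspidal for the face $\{\beta\}$ of a convex order with $F^-\prec F\prec F^+$. This gives the same module. Indeed, by Lemma \ref{closed}(3) and the proof of Corollary \ref{cusp}, a proper restriction $\Res_{\lambda,\mu}L(\beta)$ is non-zero only if $\lambda\in\cone(F^-)$ and $\mu\in\cone(F^+)$. So $L(\beta)$ is the unique simple of weight $\beta$ for that face too, and the two cuspidal categories agree in weight $\beta$.
\end{remark}

The next proof is Kleshchev's extremal word argument \cite{Kl}.

\begin{lemma}\label{real}
For $\beta\in\D_F$, the module $L(\beta)\circ L(\beta)$ is simple.
\end{lemma}

\begin{proof}
Ignore grading shifts. As $S(2\beta)$ has only one simple module, it suffices to show that $L\circ L$ has a composition factor of multiplicity one for every simple $R(\nu)$-module $L$. We induct on the height of $\nu$, the case $\nu=0$ being trivial. Let $i$ be the last letter of a word of $L$, and take $p>0$ and $L'$ as in \ref{Kcrystal}. By the maximality of $p$, \ref{Kmackey} gives
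\[
\Res_{2\nu-2pi,\,2pi}(L\circ L)\cong(L'\circ L')\otimes L(i)^{\circ2p}.
\]
By induction this has a factor of multiplicity one. Restriction is exact, so the same holds for $L\circ L$.
\end{proof}

\subsection{The projective $P$}\label{ss:P}

For a sequence $\bb=(\beta_1,\dots,\beta_n)$ in $\D_F$, put
\[
D(\bb)=\D(\beta_1)\otimes\cdots\otimes\D(\beta_n),\qquad
\D(\bb)=\D(\beta_1)\circ\cdots\circ\D(\beta_n).
\]
We regard $D(\bb)$ as a subspace of $\D(\bb)$. The algebra
\[
A(\bb)=\End(D(\bb))=\End(\D(\beta_1))\otimes\cdots\otimes\End(\D(\beta_n))
\]
acts on $\D(\bb)$ by functoriality. Let $P=\bigoplus_\bb\D(\bb)$. This sum is finite in each weight, and $\End(P)$ means $\bigoplus_{\bb,\bg}\Hom(\D(\bb),\D(\bg))$.

\begin{lemma}\label{projective}
Each $\D(\bb)$ is a projective object of $\cC$.
\end{lemma}

\begin{proof}
We have $\Hom(\D(\bb),M)=\Hom(D(\bb),\Res_\bb M)$, and $D(\bb)$ is projective over $\bigotimes_rS(\beta_r)$. Now apply Lemma \ref{closed}(1) and (2).
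\end{proof}

For $w\in S_n$, let $w\bb$ be the sequence with $\beta_r$ in position $w(r)$. We also write $w$ for the maps $D(\bb)\to D(w\bb)$ and $A(\bb)\to A(w\bb)$ that permute tensor factors. Let $\sigma$ be the shuffle which moves whole blocks of strands from the order $w\bb$ back to the order $\bb$, according to $w^{-1}$. Define
\[
\Psi_w\colon D(\bb)\to\D(w\bb),\quad v\mapsto\psi_\sigma\,w(v),
\qquad\text{and}\qquad |w|=\ell(\sigma).
\]
Both depend on $\bb$, which will be clear from context.

\begin{lemma}\label{restrict}
If $\bb$ and $\bg$ have the same sum in $\N I$, then
\[
\Res_\bb\D(\bg)=\bigoplus_{w\bb=\bg}\Psi_wD(\bb)
\]
as a vector space. For each $l$ the terms with $|w|<l$ form a submodule. Modulo the terms $\Psi_uD(\bb)$ with $|u|<|w|$, the map $\Psi_w$ is an injective homomorphism.
\end{lemma}

\begin{proof}
Suppose a shuffle of words $\ii^r$ of the $\D(\gamma_r)$ is a concatenation of segments of weights $\beta_1,\beta_2,\dots$. Cutting between two segments leaves a prefix on which $c$ is zero. By Lemma \ref{closed}(3), this prefix contains all or none of each $\ii^r$. So every segment is a shuffle of whole words $\ii^r$, and by the definition of $\D_F$ it is just one of them. The decomposition now follows from \ref{Kshuffle}. The other claims do too, since a dot or crossing inside a block slides through $\psi_\sigma$ at the cost of terms with fewer than $\ell(\sigma)$ crossings.
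\end{proof}

\subsection{Generators of $\End(P)$}

Take $n=2$ and let $s$ be the transposition. By Lemma \ref{restrict}, $\Psi_s$ identifies $D(\beta,\gamma)$ with the top layer of $\Res_{\beta,\gamma}\D(\gamma,\beta)$. Lift this identification using the projectivity of $D(\beta,\gamma)$. Adjunction then gives a homomorphism
\[
\tau\colon\D(\beta)\circ\D(\gamma)\to\D(\gamma)\circ\D(\beta)
\]
of degree $-\beta\cdot\gamma$ such that, for $v\in D(\beta,\gamma)$,
\begin{equation}\label{tau}
\tau v=\Psi_sv\quad\text{if }\beta\ne\gamma,\qquad\qquad
\tau v\in\Psi_sv+D(\beta,\beta)\quad\text{if }\beta=\gamma .
\end{equation}
Let $\tau_r$ denote $\tau$ applied to factors $r$ and $r+1$ of any $\D(\bb)$. Choose a reduced expression $w=s_{r_1}\cdots s_{r_p}$ for each $w\in S_n$, and set $\tau_w=\tau_{r_1}\cdots\tau_{r_p}$.

\begin{proposition}\label{basis}
The $\tau_w$ with $w\bb=\bg$ form a basis of $\Hom(\D(\bb),\D(\bg))$ as a right $A(\bb)$-module. Modulo $\sum_{|u|<|w|}\tau_uA(\bb)$, the map $\tau_w$ is independent of the reduced expression, and $w(a)\tau_w\equiv\tau_wa$ for $a\in A(\bb)$.
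\end{proposition}

\begin{proof}
In a reduced expression no two blocks cross twice. So, by \eqref{tau} and \ref{Kshuffle}, both $\tau_wa$ and $w(a)\tau_w$ send $v\in D(\bb)$ to $\Psi_w(av)$ plus terms with fewer than $|w|$ crossings, whichever expression is used. Now apply $\Hom(D(\bb),-)$ to the filtration in Lemma \ref{restrict}. This filters $\Hom(\D(\bb),\D(\bg))$ with layers $\bigoplus_{|w|=l}\Psi_wA(\bb)$, and both maps represent $\Psi_wa$.
\end{proof}

\begin{theorem}\label{dot}
Let $\beta\in\D_F$. Then $\End(\D(\beta))$ is a polynomial ring $k[x]$ with $\deg x=\beta\cdot\beta$. The generator can be chosen so that $x_1=x\otimes1$ and $x_2=1\otimes x$ satisfy
\[
\tau x_2-x_1\tau=1,\qquad\tau x_1-x_2\tau=-1,\qquad\tau^2=0
\]
on $\D(\beta)\circ\D(\beta)$. Moreover $\D(\beta)/x\D(\beta)=L(\beta)$.
\end{theorem}

\begin{proof}
Write $\D=\D(\beta)$, $L=L(\beta)$, $A=\End(\D)$ and $d=\beta\cdot\beta>0$. The grading of $A$ is bounded below. Let $\epsilon\colon A\to\End(L)=k$ be the natural homomorphism and $\fm$ its kernel. Since $\D$ is a projective generator for $S(\beta)$, each submodule of $\D$ is a sum of images of endomorphisms. Hence $\D/\fm\D=L$.

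For $a\in A$ put $a_1=a\otimes1$ and $a_2=1\otimes a$. By Proposition \ref{basis}, the formula
\[
\partial(f)=\tau f-s(f)\tau
\]
defines a linear map $\partial\colon A\otimes A\to A\otimes A$ of degree $-d$. It satisfies the Leibniz rule $\partial(fg)=\partial(f)g+s(f)\partial(g)$. Applying $\partial$ to $a_1b_2=b_2a_1$ gives
\begin{equation}\label{key}
\partial(a_1)\,b_2+a_2\,\partial(b_2)=\partial(b_2)\,a_1+b_1\,\partial(a_1)\qquad(a,b\in A).
\end{equation}

\emph{Step 1: the image of $\partial$ is not contained in $\fn=\ker(\epsilon\otimes\epsilon)$.}
Otherwise $\tau\fn\subset\fn\tau+\fn$, so $\tau$ descends to
\[
(\D\circ\D)/\fn(\D\circ\D)=L\circ L .
\]
The resulting endomorphism has degree $-d$, and is non-zero by \eqref{tau} and \ref{Kshuffle}. This is impossible, because $L\circ L$ is finite dimensional and simple by Lemma \ref{real}.

\emph{Step 2: $A$ is generated by one element of degree $d$.}
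By Step 1 and the Leibniz rule, there is a homogeneous $z\in A$ such that $\partial(z_2)$ or $\partial(z_1)$ is not in $\fn$. Then $z$ has degree $d$, so $z\in\fm$. Let $h\in\fm$ be arbitrary. If $\partial(z_2)\notin\fn$, take $(a,b)=(h,z)$ in \eqref{key} and apply $1\otimes\epsilon$. The left side vanishes, leaving
\[
uh\in zA,\qquad\text{where }u=(1\otimes\epsilon)\partial(z_2).
\]
If instead $\partial(z_1)\notin\fn$, take $(a,b)=(z,h)$ and apply $\epsilon\otimes1$. This gives the same conclusion with $u=(\epsilon\otimes1)\partial(z_1)$.

In either case $u$ has degree zero and $\epsilon(u)\ne0$. So $u$ is surjective on $\D$, and hence invertible. Put $x=u^{-1}z$. Then $\fm=xA$, and therefore
\[
A=k+kx+\cdots+kx^{p-1}+x^pA\qquad\text{for all }p.
\]
As $d>0$ and $A$ is bounded below, the powers of $x$ span $A$.

\emph{Step 3: the relations.}
The elements $\partial(x_1)$ and $\partial(x_2)$ have degree zero, so they are now scalars. By Step 1 they are not both zero. With $a=b=x$, equation \eqref{key} reads
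\[
(\partial(x_1)+\partial(x_2))(x_2-x_1)=0 .
\]
Since $x_1\ne x_2$, we can rescale $x$ so that $\partial(x_2)=1$ and $\partial(x_1)=-1$. The Leibniz rule then gives $(\epsilon\otimes1)\partial(x_2^p)=x^{p-1}$. Thus $x^p=0$ would imply $x^{p-1}=0$, and so $A$ is a polynomial ring. Finally $\tau^2$ has degree $-2d$, while $\End(\D\circ\D)$ vanishes below degree $-d$ by Proposition \ref{basis}.
\end{proof}

From now on $A(\bb)=k[x_1,\dots,x_n]$, where $x_r$ is $x$ acting on the $r$-th factor.

\subsection{Relations in $\End(P)$}

Generators acting on disjoint sets of factors commute, by functoriality. Let $\beta\ne\gamma$. By Proposition \ref{basis}, on $\D(\beta,\gamma)$ we have
\begin{equation}\label{quad}
\tau x_1=x_2\tau,\qquad\tau x_2=x_1\tau,\qquad\tau^2=Q_{\beta\gamma}(x_1,x_2)
\end{equation}
for a unique polynomial $Q_{\beta\gamma}$, which is homogeneous of degree $-2\,\beta\cdot\gamma$. Computing $\tau^3$ in two ways gives $\tau Q_{\beta\gamma}(x_1,x_2)=\tau Q_{\gamma\beta}(x_2,x_1)$, so $Q_{\beta\gamma}(u,v)=Q_{\gamma\beta}(v,u)$. Set $Q_{\beta\beta}=0$. Only the braid relation and condition \eqref{nondeg} remain to be checked.

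\begin{lemma}\label{braid}
On $\D(\beta_1,\beta_2,\beta_3)$,
\[
\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1=\delta_{\beta_1,\beta_3}\overline Q_{\beta_1\beta_2}(x_1,x_2,x_3).
\]
\end{lemma}

\begin{proof}
Call the left side $B$ and the right side $C$, and abbreviate $\delta_{\beta_p,\beta_r}$ to $\delta_{pr}$. Sliding dots by Theorem \ref{dot} and \eqref{quad} gives
\begin{align*}
\tau_2\tau_1\tau_2\,x_1&=x_3\,\tau_2\tau_1\tau_2-\delta_{12}\tau_1\tau_2-\delta_{13}\tau_2^2,\\
\tau_1\tau_2\tau_1\,x_1&=x_3\,\tau_1\tau_2\tau_1-\delta_{12}\tau_1\tau_2-\delta_{13}\tau_1^2,\\
\tau_2\tau_1\tau_2\,x_3&=x_1\,\tau_2\tau_1\tau_2+\delta_{23}\tau_2\tau_1+\delta_{13}\tau_2^2,\\
\tau_1\tau_2\tau_1\,x_3&=x_1\,\tau_1\tau_2\tau_1+\delta_{23}\tau_2\tau_1+\delta_{13}\tau_1^2 .
\end{align*}
Since $\delta_{13}(\tau_1^2-\tau_2^2)=(x_1-x_3)C$, the difference $T=B-C$ satisfies $Tx_1=x_3T$ and $Tx_3=x_1T$.

By Proposition \ref{basis}, $T=\sum\tau_uf_u$ for polynomials $f_u$, and the longest element of $S_3$ does not occur. Suppose $T\ne0$, and choose $u$ with $f_u\ne0$ and $|u|$ maximal. Comparing coefficients of $\tau_u$ in $Tx_1=x_3T$ gives $f_ux_1=x_{u^{-1}(3)}f_u$, so $u(1)=3$. Likewise $u(3)=1$. Hence $u$ is the longest element, a contradiction.
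\end{proof}

For \eqref{nondeg} we use ungraded modules. Let $V$ be a finite dimensional ungraded $R(\nu)$-module, $\ii$ a word and $J$ a set of positions. Let $V_{\ii,J}$ be the largest subspace of $e_\ii V$ which is stable under the dots and on which $y_a$ is nilpotent for $a\in J$ and invertible for $a\notin J$. By Fitting's lemma, $V=\bigoplus V_{\ii,J}$.

\begin{lemma}\label{sort}
If exactly one of $a$ and $a+1$ lies in $J$, then $\varphi_a$ maps $V_{\ii,J}$ bijectively onto $V_{s_a\ii,s_aJ}$.
\end{lemma}

\begin{proof}
By \eqref{phi}, $\varphi_a$ maps each of these spaces into the other. On each of them, one of $y_a,y_{a+1}$ is invertible and the other is nilpotent. By \eqref{phi} and \eqref{nondeg}, $\varphi_a^2$ is a non-zero multiple of a power of the invertible one, plus a commuting nilpotent operator. So $\varphi_a^2$ is invertible on both spaces.
\end{proof}

\begin{lemma}\label{invertible}
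For $\beta\in\D_F$, the module $M=\D(\beta)/(x-1)\D(\beta)$ is non-zero and finite dimensional, and every $y_a$ is invertible on it.
\end{lemma}

\begin{proof}
The quotient $\D(\beta)/x\D(\beta)$ is finite dimensional, so $\D(\beta)$ is finitely generated over $k[x]$ by the graded Nakayama lemma. It has positive rank because $k[x]$ acts faithfully. This gives the first claim.

Suppose $M_{\ii,J}\ne0$, with $J$ non-empty and proper, and let $\lambda=\sum_{a\in J}i_a$. By Lemma \ref{sort} we can move the positions in $J$ all to the left, or all to the right. So $\lambda$ and $\beta-\lambda$ are both weights of prefixes of words of $\D(\beta)$. Lemma \ref{closed}(3) then gives $c(\beta)<0$, which is false.

It remains to exclude the case where $J$ contains every position. The module $\D(\beta)$ is infinite dimensional and finitely generated over the center of $R(\beta)$. So some homogeneous central element of positive degree acts on it non-trivially, necessarily as $\kappa x^p$ with $\kappa\in k^\times$. This element acts on $M$ as $\kappa$. By \ref{Kbasis} it acts on $e_\ii M$ as a polynomial in the dots without constant term. Hence the dots cannot all be nilpotent on a non-zero $M_{\ii,J}$.
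\end{proof}

\begin{lemma}\label{nonzero}
For distinct $\beta,\gamma\in\D_F$, we have $Q_{\beta\gamma}(1,0)\ne0$.
\end{lemma}

\begin{proof}
Let $M=\D(\beta)/(x-1)\D(\beta)$ and $L=\D(\gamma)/x\D(\gamma)$. By \eqref{quad}, $\tau$ descends to maps
\[
M\circ L\longrightarrow L\circ M\longrightarrow M\circ L
\]
whose composite is the scalar $Q_{\beta\gamma}(1,0)$. It suffices to show that both are surjective.

The dots are invertible on $M$ by Lemma \ref{invertible}, and nilpotent on $L$ for degree reasons. So Lemma \ref{sort} lets us move the strands of $L$ past those of $M$. This shows that $L\otimes M$ lies in the submodule of $L\circ M$ generated by $\Res_{\beta,\gamma}(L\circ M)$, which is therefore everything. By Lemma \ref{restrict} and \eqref{tau}, that restriction lies in the image of the first map. So the first map is surjective, and the same argument applies to the second.
\end{proof}

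\begin{theorem}\label{klr}
$\End(P)$ is isomorphic to the KLR algebra of $\Phi_F$ with polynomials $Q_{\beta\gamma}$.
\end{theorem}

\begin{proof}
By Lemma \ref{nonzero} and the discussion of \eqref{quad}, the $Q_{\beta\gamma}$ satisfy the conditions of \S\ref{ss:klr}. Send $e_\bb$ to the projection onto $\D(\bb)$, $y_r$ to $x_r$ and $\psi_r$ to $\tau_r$. This respects the grading, and it respects the relations by Theorem \ref{dot}, \eqref{quad} and Lemma \ref{braid}. By Proposition \ref{basis}, it takes the basis in \ref{Kbasis} to a basis.
\end{proof}

\section{Face functors}

\subsection{Definition}

Put $R_F=\End(P)^{\rm op}$. Using the anti-automorphism which fixes the generators, we identify $R_F$ with the KLR algebra of Theorem \ref{klr}. Together with Lemma \ref{projective}, this proves Theorem \ref{main}(1). The face functor and its right adjoint are
\[
\cF=P\otimes_{R_F}-\colon R_F\mods\to\cC,\qquad\cG=\Hom(P,-)\colon\cC\to R_F\mods .
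\]
The functor $\cG$ is exact by Lemma \ref{projective}. If $M$ has weight $\nu$ then $\cG M$ is indeed finitely generated, since it is so over the center of $R(\nu)$, which acts through $R_F$.

\subsection{Categorical properties}

The first statement is formal, and is proved as in \cite[\S4.2]{MT}.

\begin{lemma}\label{ff}
The unit $X\to\cG\cF X$ is an isomorphism, so $\cF$ is fully faithful. There is a natural isomorphism $\cF(X\circ Y)\cong\cF X\circ\cF Y$.
\end{lemma}

\begin{proof}
The unit is an isomorphism on the projectives $R_Fe_\bb$, and $\cG\cF$ is right exact. For $X=R_Fe_\bb$ and $Y=R_Fe_\bg$, both $\cF(X\circ Y)$ and $\cF X\circ\cF Y$ equal $\D(\bb)\circ\D(\bg)$. This identification commutes with the $x_r$ and $\tau_r$ acting on either factor, so it is natural on projectives. It extends to all modules because both sides are right exact in each variable.
\end{proof}

\begin{lemma}\label{head}
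If $X$ has simple head, then so does $\cF X$, and $\hd\cF X\cong\hd\cF(\hd X)$. If $X$ is simple, then $\cG(\hd\cF X)\cong X$.
\end{lemma}

\begin{proof}
The module $\cF X$ is a sum of images of $P$. So a submodule $K$ is proper if and only if $\cG K$ is a proper submodule of $\cG\cF X=X$. By exactness $\cG(K+K')=\cG K+\cG K'$, so a sum of two proper submodules is proper. Thus $\cF X$ has simple head, and it shares this head with its non-zero quotient $\cF(\hd X)$. If $X$ is simple, then $\cG K=0$ for every proper $K$, which gives the last claim.
\end{proof}

Thus $\iota X=\hd\cF X$ defines an injection from simple $R_F$-modules to simple objects of $\cC$, which commutes with grading shifts.

\begin{theorem}\label{equivalence}
If $F$ has no imaginary root, then $P$ and its shifts generate $\cC$, and $\cF$ is an equivalence.
\end{theorem}

\begin{proof}
Fix $\nu\in\N I$. By \ref{Kcount} applied to $R_F$, the number of simple $R_F$-modules with weight in $\pi^{-1}(\nu)$ is the coefficient of $t^\nu$ in the first of the products
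\[
\prod_{\alpha\in\Phi_F^+}(1-t^{\pi(\alpha)})^{-m_\alpha},\qquad\qquad\prod_{\alpha\in F}(1-t^\alpha)^{-1}.
\]
By Corollary \ref{cusp}, the number of simple cuspidal $R(\nu)$-modules is its coefficient in the second. Lemma \ref{realroots} shows that the first number is at least the second, so the injection $\iota$ is a bijection. Hence every simple object of $\cC$ is a quotient of a shift of $P$. So $P$ is a projective generator, and Morita theory applies.
\end{proof}

With Lemmas \ref{ff} and \ref{realroots}, this proves Theorem \ref{main}(2) and (3).

\begin{remark}
The word ``non-empty'' in Theorem \ref{main}(3) serves only to exclude an affine face consisting of the imaginary roots alone. There $\D_F=\emptyset$, so $P$ lives in weight zero and cannot generate $\cC$.
\end{remark}

\subsection{Compatibility with crystal operators}

Let $\cB_F$ be the set of self-dual simple $R_F$-modules, with the operators $f_\beta$ from \S\ref{ss:crystal}. The following is Theorem \ref{main}(4). Its last sentence says that the partial inverses of the $f_\beta$ are intertwined as well.

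\begin{theorem}\label{crystal}
The map $\iota$ restricts to an injection $\cB_F\to\underline{\cB}_F$. For $X\in\cB_F$ and $\beta\in\D_F$, the module $\iota X\circ L(\beta)$ has simple head, and $f_\beta\,\iota X=\iota f_\beta X$. If $\iota X=f_\beta M$ for some $M\in\underline{\cB}_F$, then $M=\iota Y$ for some $Y\in\cB_F$ with $f_\beta Y=X$.
\end{theorem}

\begin{proof}
The only simple module over $\bigotimes_rS(\beta_r)$ is $\bigotimes_rL(\beta_r)$, and $D(\bb)$ is its projective cover. So for $M\in\underline{\cB}_F$ we have an equality of graded dimensions
\[
\dim_q\Hom(\D(\bb),M)=\frac{\dim_q\Res_\bb M}{\prod_r\dim_qL(\beta_r)} .
\]
Hence $\dim_q\cG M$ is invariant under $q\mapsto q^{-1}$. If $X\in\cB_F$ and $M$ is the self-dual shift of $\iota X$, then $\cG M$ is the same shift of $X$ by Lemma \ref{head}. That shift must be trivial, so $\iota X$ is self-dual.

Let $L_F(\beta)$ be the one dimensional simple $R_F$-module of weight $\beta$. By Theorem \ref{dot}, $\cF L_F(\beta)=\D(\beta)/x\D(\beta)=L(\beta)$. So $\iota X\circ L(\beta)$ is a non-zero quotient of
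\[
\cF X\circ L(\beta)\cong\cF(X\circ L_F(\beta)).
\]
By \ref{Kcrystal} and Lemma \ref{head}, this last module has simple head $\iota\hd(X\circ L_F(\beta))$. The same then holds for $\iota X\circ L(\beta)$, which gives $f_\beta\,\iota X=\iota f_\beta X$.

Finally suppose $\iota X=f_\beta M$, where $M$ has weight $\lambda$, and ignore shifts. By adjunction $M\otimes L(\beta)$ is a submodule of $\Res_{\lambda,\beta}\iota X$, and by self-duality it is also a quotient. Since $\iota X$ is a quotient of some $\D(\bg)$, it follows that $M\otimes L(\beta)$ is a quotient of a Mackey layer of $\Res_{\lambda,\beta}\D(\bg)$. In the notation of \ref{Kmackey}, Lemma \ref{closed}(3) forces each $\mu_r$ to be $0$ or $\gamma_r$. Exactly one is non-zero, because $\beta\in\D_F$. The layer therefore has the form $\D(\bg')\otimes\D(\beta)$, and so $\cG M\ne0$. A simple submodule $Y$ of $\cG M$ gives a non-zero map $\cF Y\to M$, whence $M=\iota Y$. Then $\iota f_\beta Y=f_\beta M=\iota X$, and so $f_\beta Y=X$.
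\end{proof}

\subsection{Example}

Let $I=\{1,2,3\}$, with $a_{12}=a_{21}=-1$ and $Q_{12}(u,v)=u-v$, and with no condition on the third vertex. Take the face cut out by the functional with values $-1,1,0$ on the simple roots $\alpha_1,\alpha_2,\alpha_3$. Then $\beta=\alpha_1+\alpha_2$ and $\gamma=\alpha_3$ lie in $\D_F$, and
\[
\D(\beta)=S(\beta)=R(\beta)/(e_{21})=k[y_1,y_2]/(y_1-y_2).
\]
Both dots act as $\kappa x$ for one scalar $\kappa\in k^\times$, in agreement with Lemma \ref{invertible}. On $D(\beta,\gamma)$ the map $\tau^2$ is multiplication by $\psi_2\psi_1^2\psi_2e_{123}=Q_{13}(y_1,y_3)Q_{23}(y_2,y_3)e_{123}$. Therefore
\[
Q_{\beta\gamma}(1,0)=Q_{13}(\kappa,0)\,Q_{23}(\kappa,0)\ne0,
\]
as Lemma \ref{nonzero} predicts.

\end{document}
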